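\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\Cb}{Cb}
\newcommand{\M}{\mathbb{M}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathop{\vcenter{\hbox{\ooalign{%
  \hfil\raise.45ex\hbox{$\mid$}\hfil\cr$\smile$\cr}}}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lascar Rank in Expansions:\\ a Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We determine how much Lascar rank must survive in an expansion. Write $\SU(T)$
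for the supremum of the SU-ranks of the 1-types of $T$.

\begin{theorem}\label{Positive}
Let $T$ be supersimple, $T^+$ any expansion of $T$, and $p$ a complete $T$-type
over $A$. If $\alpha$ is a countable ordinal and $\SU(p)\geq\alpha$, then $p$
extends to a complete $T^+$-type over $A$ of rank at least $\alpha$.
Consequently $\SU(T^+)\geq\min(\SU(T),\omega_1)$.
\end{theorem}

\noindent Nothing more is true in general:

\begin{theorem}\label{Negative}
For every ordinal $\theta$ there are a superstable theory $T$ and a superstable
expansion $T^+$ such that $T$ has a unique 1-type over $\emptyset$, of rank at
least $\theta$, while every 1-type of $T^+$, over any set, has countable rank.
\end{theorem}

The main theorems of Lange [L, Theorems 1.1 and 1.2] assert, for supersimple $T$
and $T^+$, that $\SU(T)\leq\SU(T^+)$ and that every $T$-type has a completion of
at least the same rank, with no countability assumption. \emph{Both assertions
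are false as stated}: take $\theta=\omega_1+1$ in Theorem \ref{Negative}. So we
do not prove them at that strength. We give a shorter proof of the case of
countable rank, which includes all countable $T$, and we show that the statement
about types fails at every uncountable rank. Remark \ref{Gap} locates the faulty
step in [L].

For supersimple $T^+$, Theorem \ref{Positive} is due to Lange [L, Theorem 4.1],
and the case of finite rank goes back to N\"ubling [N]. The obstacle lies at
limit ordinals, where one must pass from completions of all smaller ranks to a
single completion. We keep Lange's plan for overcoming it, which is to find one
long chain of forking extensions in $T$ and record its dividing formulas. The
existence of such chains (Theorem \ref{Chains}) is also his, as is the idea,
building on Buechler [B], of lengthening a chain by means of a canonical base.
We reprove these statements and assume no result of [L].

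The main saving is in the passage to $T^+$. In [L] the chain is rebuilt over
sets that are algebraically closed in the expansion. These sets are named by new
predicates, and a result from [A] on forking in reducts is then applied. We ask
instead that the same formulas divide in $T^+$. This requirement is already
type-definable, so compactness reduces it to finite chains, and for those the
pigeonhole argument from the introduction of [L] is enough. No hypothesis on
$T^+$ is needed. The work inside $T$ also shrinks: nonforking extensions are
handled without induction, hyperimaginaries need not be eliminated, and
successor and limit exponents are treated together.

For Theorem \ref{Negative} we take many freely interacting equivalence
relations, and expand by choosing a point in each class. Every element will be
the chosen point of all but finitely many of its classes, and this leaves it
only countably many ways to fork. The choice comes from orienting a tree.
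Obtaining a complicated stable theory by forgetting an orientation is an idea
used, for other purposes, by Evans [E1, E2] and Grunert [G].

\section{Patterns of Dividing}

Theories are complete, $x$ is a finite tuple of variables, and parameter sets
are small subsets of a monster model. In any theory, $\SU$ denotes the
foundation rank of forking extension. A formula $\varphi(x,b)$
\emph{$k$-divides} over $A$ if $\tp(b/A)$ has an infinite sequence of
realizations along which the instances of $\varphi$ are $k$-inconsistent. Such a
sequence can be taken $A$-indiscernible, starting with $b$, and as long as we
like.

The following notion is essentially that of [L, Definition 2.1]; compare the
dividing patterns of [A].

\begin{definition}
A \emph{pattern} of length $\gamma$ is a sequence
$C=(\varphi_i(x,y_i),k_i)_{i<\gamma}$ of formulas and positive integers. A
\emph{$C$-chain for $a$ over $A$} is a sequence $(b_i)_{i<\gamma}$ such that,
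for every $i<\gamma$,
\[
\models\varphi_i(a,b_i)
\quad\text{and}\quad
\varphi_i(x,b_i)\text{ $k_i$-divides over }Ab_{>i}.
\]
A partial type over $A$ \emph{admits} $C$ if some realization of it has a
$C$-chain over $A$.
\end{definition}

If a complete type admits $C$, then all its realizations have $C$-chains.

\begin{prop}\label{Compact}
In any theory:
\begin{enumerate}
\item If $\tp(a/A)$ admits a pattern of length $\gamma$, then
$\SU(a/A)\geq\gamma$.
\item A partial type $\pi$ over $A$ admits $C$ if and only if it admits every
finite subsequence of $C$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $j<i\leq\gamma$, the type $\tp(a/Ab_{\geq j})$ divides over
$Ab_{\geq i}$. Induction on $i$ gives $\SU(a/Ab_{\geq i})\geq i$.

(2) A subsequence of a chain is a chain, which gives one direction. For the
other, consider the conditions $\pi(x)$, $\varphi_i(x,y_i)$, and
\[
\text{``the instance of $\varphi_i$ at $y_i$ $k_i$-divides over $Ay_J$''},
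\]
where $i<\gamma$ and $J$ is a finite set of indices above $i$. The displayed
condition is a partial type over $A$, being the projection of the partial type
that describes a witnessing sequence. Finitely many of these conditions involve
only finitely many indices, so by hypothesis they can be satisfied together. By
compactness, so can all of them. This gives a $C$-chain, because a formula which
$k$-divides over every finite subset of a set $k$-divides over that set.
\end{proof}

We use the usual properties of independence in simple theories, and the
following standard fact [W, Chapter 2].

\begin{fact}\label{Indisc}
If $B\ind_E b$ and $I$ is an $E$-indiscernible sequence starting with $b$, then
some $I'\equiv_{Eb}I$ is indiscernible over $EB$.
\end{fact}

\begin{prop}\label{Move}
Let $T$ be simple and $A\subseteq B$.
\begin{enumerate}
\item If $\tp(a/B)$ admits $C$, so does $\tp(a/A)$. If moreover $\tp(a/B)$ forks
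over $A$, then $\tp(a/A)$ admits $C$ followed by one more term.
\item If $\tp(a/A)$ admits $C$ and $a\ind_A B$, then $\tp(a/B)$ admits $C$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A chain over $B$ is a chain over $A$. In the forking case some
$\varphi(x,b)\in\tp(a/B)$ $k$-divides over $A$ for some $k$, and we append $b$
to the chain.

(2) Choose a $C$-chain $\bar b$ for $a$ over $A$ with $\bar b\ind_{Aa}B$. By
transitivity $a\bar b\ind_A B$, so $B\ind_{Ab_{>i}}b_i$ for each $i$. By Fact
\ref{Indisc}, $\varphi_i(x,b_i)$ $k_i$-divides over $Bb_{>i}$.
\end{proof}

\section{Lengthening a Chain}

In this section $T$ is supersimple. We recall what we need about ranks
[W, Chapter 5] and canonical bases [HKP], [W, Chapter 3]. The natural sum of
ordinals is written $\oplus$.

\begin{fact}\label{Ranks}
Let $a,c$ be finite tuples.
\begin{enumerate}
\item $\SU(a/A)$ is an ordinal, and $a\ind_A B$ if and only if
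$\SU(a/AB)=\SU(a/A)$. For each $\gamma\leq\SU(a/A)$ there is a model
$B\supseteq A$ with $\SU(a/B)=\gamma$.
\item (Lascar inequalities)
\[
\SU(a/Ac)+\SU(c/A)\leq\SU(ac/A)\leq\SU(a/Ac)\oplus\SU(c/A).
\]
\item If $M$ is a model, the hyperimaginary $e=\Cb(a/M)$ is definable over $M$
and satisfies $a\ind_e M$. If $a\ind_M D$ and $a\ind_D M$, then $e\in\bdd(D)$.
\end{enumerate}
Items (1) and (2) also hold for hyperimaginaries bounded over a finite tuple,
and $e$ is such a hyperimaginary.
\end{fact}

We need one piece of ordinal arithmetic:
\begin{equation}\tag{$*$}
\text{if $\xi<\mu+\omega^\gamma$ and $\nu<\omega^\gamma$, then }
\xi\oplus\nu<(\xi\oplus\nu)+\omega^\gamma\leq\mu+\omega^\gamma.
\end{equation}
Indeed, let $h(\eta)$ be the part of the Cantor normal form of $\eta$ with
exponents at least $\gamma$. Then $\eta+\omega^\gamma=h(\eta)+\omega^\gamma$ for
all $\eta$, and the hypotheses give $h(\xi\oplus\nu)=h(\xi)\leq h(\mu)$.

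The next lemma is a variant of [L, Lemma 3.2]. It takes a step of size at least
$\omega^\beta$ inside a gap of size $\omega^\alpha$, and leaves a gap of size
$\omega^\alpha$.

\begin{lemma}\label{Step}
Suppose $A\subseteq B$, $\beta<\alpha$ and $\SU(a/B)+\omega^\alpha\leq\SU(a/A)$.
Then there is $D\supseteq A$ with $a\ind_B D$ such that
\[
\SU(a/B)+\omega^\beta\leq\SU(a/D)
\quad\text{and}\quad
\SU(a/D)+\omega^\alpha\leq\SU(a/A).
\]
\end{lemma}

\begin{proof}
Put $\mu=\SU(a/B)$. Take a model $M\supseteq B$ with $a\ind_B M$, and let
$c=\Cb(a/M)$. Then $\SU(a/Ac)=\mu$, so
\[
\mu+\omega^\alpha\leq\SU(a/A)\leq\SU(ac/A)\leq\mu\oplus\SU(c/A).
\]
By $(*)$, $\SU(c/A)\geq\omega^\alpha$. Choose $D\supseteq A$ with
$\SU(c/D)=\omega^\beta$, and move it over $Ac$ so that $D\ind_{Ac}Ma$. Then
$a\ind_M D$. By transitivity $a\ind_B D$ and $a\ind_{Ac}MD$. In particular
$\SU(a/Dc)=\mu$, whence
\[
\mu+\omega^\beta\leq\SU(ac/D)\leq\mu\oplus\omega^\beta.
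\]
The upper bound and $(*)$ give
$\SU(a/D)+\omega^\alpha\leq\mu+\omega^\alpha\leq\SU(a/A)$.

If we had $a\ind_D c$, then $a\ind_{Dc}M$ would give $a\ind_D M$, and so
$c\in\bdd(D)$, contrary to $\SU(c/D)>0$. Thus $\SU(c/Da)<\omega^\beta$. Since
\[
\mu+\omega^\beta\leq\SU(ac/D)\leq\SU(a/D)\oplus\SU(c/Da),
\]
another use of $(*)$ gives $\SU(a/D)\geq\mu+\omega^\beta$.
\end{proof}

\begin{prop}\label{Prolong}
Suppose $\alpha$ is countable, $A\subseteq B$ and
$\SU(a/B)+\omega^\alpha\leq\SU(a/A)$. If $\tp(a/B)$ admits $C$, then $\tp(a/A)$
admits $C$ followed by $\omega^\alpha$ more terms.
\end{prop}

\begin{proof}
We use induction on $\alpha$. The case $\alpha=0$ is Proposition \ref{Move}(1).
If $\alpha>0$, countability lets us write
$\omega^\alpha=\sum_{n<\omega}\omega^{\beta_n}$ with all $\beta_n<\alpha$.
Starting from $B_0=B$ and $C_0=C$, we construct sets $B_n\supseteq A$ and
patterns $C_n$ such that $\tp(a/B_n)$ admits $C_n$ and
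$\SU(a/B_n)+\omega^\alpha\leq\SU(a/A)$.

Let $B_{n+1}$ be the set $D$ given by Lemma \ref{Step} for $B_n$ and $\beta_n$.
Since $a\ind_{B_n}D$, the type $\tp(a/B_nD)$ admits $C_n$ by Proposition
\ref{Move}(2), and $\SU(a/B_nD)+\omega^{\beta_n}\leq\SU(a/D)$. By the inductive
hypothesis, $\tp(a/D)$ admits a pattern $C_{n+1}$ consisting of $C_n$ followed
by $\omega^{\beta_n}$ more terms.

Now $\tp(a/A)$ admits every $C_n$, so it admits their union by Proposition
\ref{Compact}(2).
\end{proof}

\begin{theorem}[Lange]\label{Chains}
If $\alpha$ is countable and $\SU(a/A)\geq\alpha$, then $\tp(a/A)$ admits a
pattern of length $\alpha$.
\end{theorem}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being trivial. Write
$\alpha=\delta+\omega^\beta$ and choose $B\supseteq A$ with $\SU(a/B)=\delta$.
As $\delta<\alpha$, the type $\tp(a/B)$ admits a pattern of length $\delta$.
Apply Proposition \ref{Prolong}.
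\end{proof}

\section{Passing to the Expansion}

Let $T^+$ be any expansion of $T$. We work in a monster model of $T^+$ whose
reduct is a monster model of $T$.

\begin{lemma}\label{Transfer}
If a complete $T$-type $p$ over $A$ admits a pattern $C$ in $T$, then $p$,
viewed as a partial $T^+$-type, admits $C$ in $T^+$.
\end{lemma}

\begin{proof}
By Proposition \ref{Compact}(2), applied in both theories, we may assume that
$C$ has finite length $m$. Take $a\models p$ and a $C$-chain $(b_i)_{i<m}$ for
$a$ over $A$ in $T$. For $i=m-1,\dots,0$ in turn, we arrange that
$\varphi_i(x,b_i)$ $k_i$-divides over $Ab_{>i}$ in $T^+$.

At stage $i$, take a sequence witnessing the $k_i$-dividing in $T$, so long that
infinitely many of its terms have the same $T^+$-type over $Ab_{>i}$. If $b'$ is
one of these terms, then $\varphi_i(x,b')$ $k_i$-divides over $Ab_{>i}$ in
$T^+$. Apply to $a,b_0,\dots,b_{m-1}$ an automorphism of the reduct which fixes
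$Ab_{>i}$ and sends $b_i$ to $b'$. We still have a realization of $p$ and a
$C$-chain for it in $T$. The earlier stages are undisturbed, since $b_{>i}$ has
not moved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Positive}]
By Theorem \ref{Chains}, $p$ admits a pattern $C$ of length $\alpha$. By Lemma
\ref{Transfer}, some $a\models p$ has a $C$-chain over $A$ in $T^+$. By
Proposition \ref{Compact}(1), the $T^+$-type of $a$ over $A$ has rank at least
$\alpha$. Taking the supremum over all 1-types $p$ and all countable
$\alpha\leq\SU(p)$ gives $\SU(T^+)\geq\min(\SU(T),\omega_1)$.
\end{proof}

\section{Uncountable Ranks}

We now prove Theorem \ref{Negative}, using nothing from Sections 2--4. Fix an
ordinal $\theta$. Let $X$ be the set of finite strictly decreasing sequences of
ordinals below $\theta$, including the empty sequence. Write $s\trianglelefteq t$
if $s$ is an initial segment of $t$, and $s\vartriangleleft t$ if it is a proper
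one. Every chain in $(X,\trianglelefteq)$ is finite.

\begin{definition}
Let $G$ be the free group on generators $g_t$ for $t\in X$. For $s\in X$, call
the $g_t^{\pm1}$ with $s\trianglelefteq t$ the \emph{$s$-letters}, and let $G_s$
be the subgroup they generate. Let $E_s(x,y)$ mean $xG_s=yG_s$. Let $f_s(x)$ be
obtained from the reduced word $x$ by deleting its longest final segment of
$s$-letters. Put
\[
T=\mathrm{Th}\bigl(G;(E_s)_{s\in X}\bigr),\qquad
T^+=\mathrm{Th}\bigl(G;(E_s)_{s\in X},(f_s)_{s\in X}\bigr).
\]
The group operation belongs to neither language.
\end{definition}

Note that $f_s(x)$ is the only element of $xG_s$ whose reduced word does not end
in an $s$-letter. The following first-order statements therefore hold in $G$,
and so in the monster model $\M$ of $T^+$.
\begin{itemize}
\item[(a)] $E_s(x,y)$ if and only if $f_s(x)=f_s(y)$; and $f_\emptyset$ is
constant.
\item[(b)] If $s\trianglelefteq t$, then $f_s\circ f_t=f_s$.
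\item[(c)] If $s,t$ are incomparable, then each element is fixed by $f_s$ or by
$f_t$.
\end{itemize}
For (b), use $G_t\leq G_s$. For (c), note that no letter is both an $s$-letter
and a $t$-letter.

Call a subset of $\M$ \emph{closed} if it is nonempty and closed under every
$f_s$. All closed sets contain the value of $f_\emptyset$. Let $\gen{a}$ be the
least closed set containing the element $a$.

\begin{lemma}\label{Closed}
Let $a,x\in\M$ and $s\in X$, and let $B$ be closed.
\begin{enumerate}
\item $\gen{a}$ is countable.
\item If $f_s(x)\notin B$, then $\gen{x}\cap B=\gen{f_s(x)}\cap B$.
\item $\gen{a}\cap B=\gen{c}$ for some element $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (c), for any $y$ the set $\{t:f_t(y)\neq y\}$ is a chain in $X$, so it is
finite. Each element thus has only finitely many images under the $f_t$.

For the other two parts, let $Z_s(x)$ be the closure of $\{x\}$ under the $f_t$
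with $s\vartriangleleft t$. By (b), $f_s(z)=f_s(x)$ for all $z\in Z_s(x)$. We
claim that
\begin{equation}\tag{$\dagger$}
\gen{x}=Z_s(x)\cup\gen{f_s(x)}.
\end{equation}
It suffices to show that $f_t(z)$ lies in the right side whenever $z\in Z_s(x)$
and $t\in X$. This is clear if $s\vartriangleleft t$ or $f_t(z)=z$. If
$t\trianglelefteq s$, then $f_t(z)=f_t(f_s(z))=f_t(f_s(x))$ by (b). In the
remaining case $s,t$ are incomparable and $f_t(z)\neq z$, so (c) gives
$z=f_s(z)=f_s(x)$, and again $f_t(z)=f_t(f_s(x))$.

(2) No $z\in Z_s(x)$ lies in $B$, since $f_s(z)=f_s(x)\notin B$. Apply
$(\dagger)$.

(3) If $a\in B$, take $c=a$. Otherwise consider the pairs $(x,s)$ with
$x\in\gen{a}\setminus B$ and $f_s(x)\in B$. One such pair is $(a,\emptyset)$.
Choose one with $s$ maximal for $\trianglelefteq$. We reach $x$ from $a$ by
finitely many applications of the functions, never entering $B$ because $B$ is
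closed. So (2) gives $\gen{a}\cap B=\gen{x}\cap B$. By maximality, the $f_t$
with $s\vartriangleleft t$ map $\gen{a}\setminus B$ into itself, so $Z_s(x)$ is
disjoint from $B$. By $(\dagger)$, $\gen{x}\cap B=\gen{f_s(x)}$.
\end{proof}

\begin{lemma}\label{Swap}
Let $B$ be a small closed set, and suppose
$\gen{a}\cap B=\gen{a'}\cap B=F$. If $a\equiv_F a'$ in $T^+$, then
$a\equiv_B a'$ in $T^+$.
\end{lemma}

\begin{proof}
If $a$ or $a'$ is in $B$, then it is in $F$, and $a=a'$. So assume neither is.
Make $\M$ a graph by joining each $x$ to every $f_s(x)$. Let $K,K'$ be the
connected components of $a,a'$ in the subgraph induced on $\M\setminus B$. They
are equal or disjoint. By Lemma \ref{Closed}(2), $\gen{x}\cap B=F$ for all
$x\in K\cup K'$.

Suppose $y\notin K$ is adjacent to $x\in K$. Then $y\in B$. As $B$ is closed,
$x$ is not an image of $y$, so $y=f_s(x)$ for some $s$, and $y\in F$. Hence $K$
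is also a connected component of $\M\setminus F$, and likewise $K'$. So if
$\sigma$ is an automorphism fixing $F$ pointwise with $\sigma(a)=a'$, then
$\sigma(K)=K'$.

Let $\tau$ be the permutation of $\M$ equal to $\sigma$ on $K$, to $\sigma^{-1}$
on $K'\setminus K$, and to the identity elsewhere. The three sets $K\cup F$,
$K'\cup F$ and $\M\setminus(K\cup K')$ are closed and cover $\M$, and on each of
them $\tau$ agrees with an automorphism. Thus $\tau$ commutes with every $f_s$,
and by (a) it is an automorphism. It fixes $B$ pointwise and sends $a$ to $a'$.
\end{proof}

\begin{prop}\label{Upper}
Both $T^+$ and $T$ are superstable, and every 1-type of $T^+$ has countable
rank.
\end{prop}

\begin{proof}
We work in $T^+$. Let $N$ be a model. By Lemmas \ref{Closed}(3) and \ref{Swap},
$\tp(a/N)$ is determined by an element $c\in N$ generating $\gen{a}\cap N$
together with $\tp(ac/\emptyset)$. So there are at most $|N|+2^{|T^+|}$ 1-types
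over $N$. Hence $T^+$ is superstable, and so is its reduct $T$.

Fix $a$. For a set $A$, put $F(A)=\gen{a}\cap\acl(A)$, with $\acl$ taken in the
home sort. Both $\acl(A)$ and $F(A)$ are closed. We claim that
\[
\text{if $A\subseteq B$ and $F(A)=F(B)$, then $a\ind_A B$.}
\]
Choose $a'\equiv_{\acl(A)}a$ with $a'\ind_A B$. Since
$\gen{a'}\subseteq\dcl(a')$, independence gives
\[
\gen{a'}\cap\acl(B)=\gen{a'}\cap\acl(A)=F(A)=\gen{a}\cap\acl(B).
\]
Lemma \ref{Swap}, applied to $\acl(B)$, gives $a'\equiv_B a$. This proves the
claim.

By Lemma \ref{Closed}(3), every closed subset of $\gen{a}$ is generated by one
element. So there are only countably many such subsets, by Lemma
\ref{Closed}(1). There is also no infinite strictly increasing sequence of them,
since its union would be generated by one element. The recursion
\[
\rho(F)=\sup\{\rho(F')+1 : F\subsetneq F'\subseteq\gen{a},\ F'\text{ closed}\}
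\]
therefore assigns a countable ordinal to each closed $F\subseteq\gen{a}$. By the
claim, passing to a forking extension strictly enlarges $F(A)$. Induction on
$\rho(F(A))$ now gives $\SU(a/A)\leq\rho(F(A))<\omega_1$.
\end{proof}

\begin{prop}\label{Lower}
The theory $T$ has a unique 1-type $p$ over $\emptyset$, and
$\SU(p)\geq\theta$.
\end{prop}

\begin{proof}
Left translations are automorphisms of $(G;(E_s)_{s\in X})$ and act
transitively, so the 1-type is unique. Work in $T^{eq}$. Let $a\models p$, and
let $a_s$ denote the $E_s$-class of $a$.

Suppose $s\vartriangleleft t$. Then $G_t\leq G_s$, and the cosets $g_s^nG_t$ are
distinct. So every $E_s$-class is a union of infinitely many $E_t$-classes. All
elements of the class $a_s$ realize $p$, so they are conjugate over $a_s$. Thus
$a_t\in\dcl(a)\setminus\acl(a_s)$, and $\tp(a/a_sa_t)$ forks over $a_s$. As
$a_s\in\dcl(a_t)$, we get $\SU(a/a_s)>\SU(a/a_t)$.

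Let $\ell(s)$ be the last entry of $s$, with $\ell(\emptyset)=\theta$. For every
$\beta<\ell(s)$, appending $\beta$ to $s$ gives some $t\in X$ with
$s\vartriangleleft t$ and $\ell(t)=\beta$. By induction on $\ell(s)$, it follows
that $\SU(a/a_s)\geq\ell(s)$. Hence $\SU(p)\geq\SU(a/a_\emptyset)\geq\theta$.
\end{proof}

Propositions \ref{Upper} and \ref{Lower} together prove Theorem \ref{Negative}.

\begin{remark}
Let $\theta\geq\omega_1$. By Fact \ref{Ranks}(1), $p$ has an extension of rank
exactly $\theta$, and all its completions have countable rank. So the first
assertion of Theorem \ref{Positive} fails for every uncountable $\alpha$. Also
$\SU(T^+)=\omega_1$, so the bound in the second assertion is attained. Finally,
Lemma \ref{Transfer} has no countability hypothesis, so $p$ admits no pattern of
length $\omega_1$. Theorem \ref{Chains} therefore fails for uncountable $\alpha$
as well.
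\end{remark}

\begin{remark}\label{Gap}
The argument for uncountable ranks in [L] breaks at the statement, following
Definition 5.15 there, that distinguished subtrees of an almost uniform tree are
almost uniform. In a tree of rank $\omega^2$, almost uniformity imposes no
relation between the subtrees attached to different children of the root. But in
the distinguished subtree of rank $\omega$ the same root has rank $\omega$, and
almost uniformity does require those subtrees to cohere. The statement is needed
to apply the inductive hypothesis in the limit case of [L, Proposition 5.18].
The treatment of countable ranks in [L] does not depend on it.
\end{remark}

\section{References}

\noindent[A] Adler, Hans. Explanation of Independence. arXiv:math/0511616
(2005).

\medskip\noindent[B] Buechler, Steven. Maximal chains in the fundamental order.
\textit{The Journal of Symbolic Logic}, vol. 51, no. 2, 1986, pp. 323--326.

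\medskip\noindent[E1] Evans, David M. Ample dividing. \textit{The Journal of
Symbolic Logic}, vol. 68, no. 4, 2003, pp. 1385--1402.

\medskip\noindent[E2] Evans, David M. Trivial stable structures with non-trivial
reducts. \textit{Journal of the London Mathematical Society}, vol. 72, no. 2,
2005, pp. 351--363.

\medskip\noindent[G] Grunert, Romain. Directed free pseudospaces. \textit{The
Journal of Symbolic Logic}, vol. 75, no. 4, 2010, pp. 1176--1198.

\medskip\noindent[HKP] Hart, Bradd, Byunghan Kim, and Anand Pillay.
Coordinatisation and canonical bases in simple theories. \textit{The Journal of
Symbolic Logic}, vol. 65, no. 1, 2000, pp. 293--309.

\medskip\noindent[L] Lange, Michael. Lascar Rank in Expansions. arXiv:2609.14698
(2026).

\medskip\noindent[N] N\"ubling, Herwig. Reducts of stable, CM-trivial theories.
\textit{The Journal of Symbolic Logic}, vol. 70, no. 4, 2005, pp. 1025--1036.

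\medskip\noindent[W] Wagner, Frank O. \textit{Simple Theories}. Mathematics and
its Applications, vol. 503. Kluwer, Dordrecht, 2000.

\end{document}
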